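\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\K}{{\mathcal K}}
\newcommand{\Vol}{\mathrm{Vol}_g}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[A variational proof of Weyl formulae]
{A variational proof of the Weyl formulae for Schr\"odinger operators with critically singular potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang and Sogge proved that the Weyl formula with error $O(\la^{n-1})$ holds for $H_V=-\Delta_g+V$ on a closed Riemannian manifold whenever $V$ is integrable and its negative part lies in the Kato class. We give a short proof of this theorem. It rests on the min-max principle and on the trace of a finite matrix, and it needs no estimate for the eigenfunctions, heat kernel or wave kernel of $H_V$. The same inequality yields their extensions of the theorems of Duistermaat--Guillemin and B\'erard. It also yields their bounds for tori, without the extra integrability that they assumed there.
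\end{abstract}

\maketitle

\section{Introduction}

Our aim is to give a short proof of the Weyl formulae that Huang and Sogge~\cite{HS} obtained for the operators
\begin{equation}\label{1.1}
H_V=-\Delta_g+V(x),
\end{equation}
where $(M,g)$ is a smooth compact Riemannian manifold without boundary, of dimension $n\ge2$. As in their work, $V$ is real-valued and, with $V^\pm=\max\{0,\pm V\}$,
\begin{equation}\label{1.2}
V\in L^1(M)\quad\text{and}\quad V^-\in\K(M).
\end{equation}
Here a function $W$ belongs to the Kato class $\K(M)$ if
\begin{equation}\label{1.3}
\kappa_W(\delta)=\sup_{x\in M}\int_{d_g(x,y)<\delta}|W(y)|\,h_n(d_g(x,y))\,dy
\end{equation}
tends to zero with $\delta$, where $h_n(r)=r^{2-n}$ for $n\ge3$ and $h_2(r)=\log(2+1/r)$.

The Kato condition will enter only through a standard consequence, whose proof is included in Lemma~\ref{kato}: there is a constant $B\ge0$ such that
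\begin{equation}\label{1.4}
\int_M V^-|u|^2\,dx\le \tfrac14\|\nabla u\|_2^2+B\|u\|_2^2,\qquad u\in H^1(M).
\end{equation}
Because of \eqref{1.4}, the quadratic form
\begin{equation}\label{1.5}
q_V(u)=\int_M\bigl(|\nabla u|^2+V|u|^2\bigr)\,dx,
\qquad u\in Q=\Bigl\{u\in H^1(M):\int_MV^+|u|^2\,dx<\infty\Bigr\},
\end{equation}
is closed and bounded below, and $H_V$ is the self-adjoint operator that it defines. Its spectrum is discrete by Rellich's theorem. Since $V$ is integrable, $C^\infty(M)\subset Q\subset H^1(M)$. We write $N_V(\la)$ for the number of eigenvalues of $H_V$ that are at most $\la^2$, counted with multiplicity. When $H_V$ is positive, as is arranged in \cite{HS} by adding a constant, this is the counting function of $\sqrt{H_V}$.

For the unperturbed operator, fix an orthonormal basis $\{e_j\}$ of $L^2(M)$ with $-\Delta_ge_j=\la_j^2e_j$, $\la_j\ge0$, and let $N^0(\la)=\#\{j:\la_j\le\la\}$. The theorem of Avakumovi\'c~\cite{Av}, Levitan~\cite{Le} and H\"ormander~\cite{Ho} (see also \cite{So}) says that, uniformly in $x\in M$,
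\begin{equation}\label{1.6}
\sum_{\la_j\le\la}|e_j(x)|^2=(2\pi)^{-n}\omega_n\la^n+O(\la^{n-1}),\qquad\la\ge1,
\end{equation}
where $\omega_n$ is the volume of the Euclidean unit ball. Integrating over $M$ gives
\begin{equation}\label{1.7}
N^0(\la)=c_M\la^n+O(\la^{n-1}),\qquad c_M=(2\pi)^{-n}\omega_n\Vol(M),
\end{equation}
and the round sphere shows that this error term is the best possible. The main theorem of \cite{HS} is that it survives the perturbation.

\begin{theorem}\label{main}
If $V$ satisfies \eqref{1.2}, then, as $\la\to\infty$,
\begin{equation}\label{1.8}
N_V(\la)=(2\pi)^{-n}\omega_n\Vol(M)\,\la^n+O(\la^{n-1}).
\end{equation}
\end{theorem}

The proof in \cite{HS} compares the two wave groups by Duhamel's formula. This produces a double sum over the eigenfunctions of $-\Delta_g$ and $H_V$, which is estimated by frequency decompositions, pseudo-differential kernel bounds and Gaussian bounds for $e^{-tH_V}$. Huang, Wang and Zhang~\cite{HWZ} simplified that argument and extended it to manifolds with boundary. They dispense with the pseudo-differential bounds, but keep the double sum, its decompositions and the heat kernel of $H_V$. For $n=3$, Frank and Sabin~\cite{FS} gave a different proof, valid for $V\in\K(M)+L^{3/2}(M)$, by means of a resolvent parametrix and a Tauberian theorem. They also showed that \eqref{1.6} can fail for $H_V$ when $V\in\K(M)$; see \cite{HZ} for pointwise results in all dimensions.

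Our argument also recovers the improvements under geometric hypotheses that were found in \cite{HS}. The first corresponds to the theorem of Duistermaat and Guillemin~\cite{DG}.

\begin{theorem}\label{DG}
Suppose that the points of the unit cotangent bundle that lie on periodic geodesics form a set of measure zero. If $V$ satisfies \eqref{1.2}, then
\begin{equation}\label{1.9}
N_V(\la)=c_M\la^n+o(\la^{n-1}).
\end{equation}
\end{theorem}

The second corresponds to the theorem of B\'erard~\cite{Be}.

\begin{theorem}\label{berard}
Suppose that $(M,g)$ has non-positive sectional curvature. If $V$ satisfies \eqref{1.2}, then
\begin{equation}\label{1.10}
N_V(\la)=c_M\la^n+O(\la^{n-1}/\log\la).
\end{equation}
\end{theorem}

On the torus we get somewhat more than was proved there.

\begin{theorem}\label{torus}
Let $M={\mathbb R}^n/{\mathbb Z}^n$ carry the flat metric, and let $V$ satisfy \eqref{1.2}. Then
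\begin{equation}\label{1.11}
N_V(\la)=c_M\la^n+O(\la^{n-2+2/(n+1)}),
\end{equation}
and, if $n\ge4$,
\begin{equation}\label{1.12}
N_V(\la)=c_M\la^n+O(\la^{n-2}\log\la).
\end{equation}
\end{theorem}

In \cite{HS}, the bound \eqref{1.11} requires in addition that $V\in\K(M)$ if $n=2$, and that $V\in L^p(M)$ for some $p>2n/(n+2)$ if $n\ge3$. The bound \eqref{1.12} is obtained there for $V\in L^2(M)$, with $\la^\e$ in place of $\log\la$.

\medskip
\noindent{\bf Remark.} The proofs use only \eqref{1.4} and the integrability of $V$. For $n\ge3$, the four theorems therefore remain true if $V\in L^1(M)$ and $V^-\in\K(M)+L^{n/2}(M)$. Indeed, a function in $L^{n/2}$ is the sum of a bounded function and one of arbitrarily small $L^{n/2}$ norm, so \eqref{1.4} follows from Lemma~\ref{kato} and the inequalities of H\"older and Sobolev. Thus the integrated Weyl law of \cite{FS} holds in every dimension $n\ge 3$.
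\medskip

All four theorems come from one inequality, Proposition~\ref{abstract}, which we prove by constructing test spaces for the min-max principle out of the $e_j$. The devices involved are old. Bounding a number of eigenvalues by a trace goes back to Birman~\cite{Bi} and Schwinger~\cite{Sc}. Sobolev~\cite{Sob} bounded the spectral shift function, which here is $N^0-N_V$, by Schatten norms of the sandwiched free resolvent; see also Pushnitski~\cite{Pu} and, for discrete spectra, Gebert~\cite[Lemma~B.1]{Ge}. Treating high energies separately in such arguments is also customary (see, e.g., \cite{CM}). The observation of this paper is that, once the modes nearest to $\la$ are discarded and those above $2\la$ are controlled by \eqref{1.4}, the crudest trace bound already gives the sharp remainder.

Below, $X\lesssim Y$ means that $X\le CY$ for large $\la$, with $C$ depending only on $(M,g)$ and $V$.

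\section{Preliminaries and an abstract comparison bound}

In this section we state the comparison between $N_V$ and $N^0$, deduce Theorems~\ref{main}--\ref{berard} from it, and prove the two lemmas that we need. The comparison itself is proved in \S3, and tori are treated in \S4.

\begin{proposition}\label{abstract}
Let $V\in L^1(M)$ satisfy \eqref{1.4}. Then, for $\la>\sqrt{2B}$,
\begin{equation}\label{2.1}
|N_V(\la)-N^0(\la)|\le S(\la):=\sum_{\la_j\le2\la}
\min\Bigl\{1,\ \frac{2\int_M|V|\,|e_j|^2\,dx}{|\la_j^2-\la^2|}\Bigr\}.
\end{equation}
\end{proposition}

Here and in Lemma~\ref{trace}, a term whose denominator vanishes is taken to be $1$.

\begin{proof}[Proof of Theorem~\ref{main}]
Bound the terms of $S(\la)$ with $|\la_j-\la|<1$ by $1$. In the others, $|\la_j^2-\la^2|\ge\la$. Hence, by \eqref{1.6} and \eqref{1.7},
\[
S(\la)\le N^0(\la+1)-N^0(\la-1)+\frac{2\|V\|_1}{\la}\,\sup_{x\in M}\sum_{\la_j\le2\la}|e_j(x)|^2\lesssim\la^{n-1}.
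\]
Together with \eqref{2.1} and \eqref{1.7}, this is \eqref{1.8}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{DG} and \ref{berard}]
We repeat the argument with a window of width $\e=\la^{-1/2}$. By \eqref{1.6}, we have $\sum_{\la_j\in I}|e_j(x)|^2\lesssim\la^{n-1}$ for every interval $I\subset[0,2\la]$ of length at most one. Apply this to the ranges $\e\le|\la_j-\la|<1$ and $k\le|\la_j-\la|<k+1$, $1\le k\le\la$. Since $|\la_j^2-\la^2|\ge\la|\la_j-\la|$, we find that
\[
S(\la)\lesssim N^0(\la+\e)-N^0(\la-\e)+\la^{n-2}\Bigl(\frac1\e+\sum_{1\le k\le\la}\frac1k\Bigr).
\]
The last term is $O(\la^{n-3/2})$, and so is $(\la+\e)^n-(\la-\e)^n$. Writing $R(\mu)=N^0(\mu)-c_M\mu^n$, we conclude from \eqref{2.1} that on every manifold
\begin{equation}\label{2.2}
|N_V(\la)-c_M\la^n|\lesssim\sup_{|\mu-\la|\le1}|R(\mu)|+\la^{n-3/2}.
\end{equation}
Under the hypothesis of Theorem~\ref{DG}, $R(\mu)=o(\mu^{n-1})$ by \cite[Theorem~3.5]{DG}. Under that of Theorem~\ref{berard}, $R(\mu)=O(\mu^{n-1}/\log\mu)$ by \cite{Be}. This proves both theorems.
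\end{proof}

The proof of Proposition~\ref{abstract} rests on the following piece of linear algebra.

\begin{lemma}\label{trace}
Let $0\le W\in L^1(M)$, let $J$ be a finite set of indices, and let $d_j\ge0$ for $j\in J$. Then $\spn\{e_j:j\in J\}$ has a subspace $F$ such that
\begin{equation}\label{2.3}
\dim F\ge\#J-\sum_{j\in J}\min\Bigl\{1,\ \frac{\int_MW|e_j|^2\,dx}{d_j}\Bigr\}
\end{equation}
and
\begin{equation}\label{2.4}
\int_MW|v|^2\,dx<\sum_{j\in J}d_j|c_j|^2\qquad\text{whenever }\ 0\ne v=\sum_{j\in J}c_je_j\in F.
\end{equation}
\end{lemma}

\begin{proof}
Discarding an index for which the minimum equals $1$ does not change the right side of \eqref{2.3}. So we may assume that $\int W|e_j|^2\,dx<d_j$ for all $j\in J$. Give $\spn\{e_j:j\in J\}$ the inner product for which the $d_j^{-1/2}e_j$ are orthonormal; the right side of \eqref{2.4} is then the squared norm of $v$. The form $\int W|v|^2\,dx$ is represented by a non-negative matrix $A$, with
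\[
\tr A=\sum_{j\in J}d_j^{-1}\int_MW|e_j|^2\,dx.
\]
At most $\tr A$ of the eigenvalues of $A$ are $\ge1$. Let $F$ be spanned by the eigenvectors belonging to the remaining eigenvalues.
\end{proof}

The second lemma gives \eqref{1.4}. It is well known (see, e.g., \cite{Si,BSS}), and we include a proof only for completeness.

\begin{lemma}\label{kato}
If $0\le W\in\K(M)$ and $a>0$, then there is a constant $B$ such that $\int W|u|^2\,dx\le a\|\nabla u\|_2^2+B\|u\|_2^2$ for all $u\in H^1(M)$.
\end{lemma}

\begin{proof}
The kernel $G$ of $(1-\Delta_g)^{-1}$ is symmetric and obeys the classical Green function bound $|G(x,y)|\le C_0h_n(d_g(x,y))$. Let $U$ be an open set of diameter less than $\delta$, let $W_m={\bf 1}_U\min\{W,m\}$, and put $T=W_m^{1/2}(1-\Delta_g)^{-1/2}$. By the Cauchy--Schwarz inequality and the symmetry of $G$,
\begin{align*}
\langle TT^*f,f\rangle
&\le\iint_{U\times U}|G(x,y)|\,W_m(y)^{1/2}|f(x)|\;W_m(x)^{1/2}|f(y)|\,dy\,dx\\
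&\le\iint_{U\times U}|G(x,y)|\,W_m(y)\,|f(x)|^2\,dy\,dx
\le C_0\kappa_W(\delta)\|f\|_2^2.
\end{align*}
Thus $\|T\|^2\le C_0\kappa_W(\delta)$, and letting $m\to\infty$ gives
\[
\int_UW|u|^2\,dx\le C_0\kappa_W(\delta)\bigl(\|\nabla u\|_2^2+\|u\|_2^2\bigr),\qquad u\in H^1(M).
\]
Fix $\delta$ with $C_0\kappa_W(\delta)\le a$. Choose finitely many smooth real functions $\chi_i$, each supported in such a set $U$, with $\sum\chi_i^2=1$. Apply the last inequality to each $\chi_iu$ and add, using the identity
$\sum_i|\nabla(\chi_iu)|^2=|\nabla u|^2+|u|^2\sum_i|\nabla\chi_i|^2$.
\end{proof}

\section{Proof of the comparison bound}

We now prove Proposition~\ref{abstract}. By the min-max principle, $N_V(\la)$ is the largest dimension of a subspace of $Q$ on which
\begin{equation}\label{3.1}
q_V(u)\le\la^2\|u\|_2^2.
\end{equation}
The frequencies below $\la$ will give the lower bound for $N_V(\la)$, and those above $\la$ the upper bound.

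\subsection*{Handling the frequencies below $\la$}

Apply Lemma~\ref{trace} with
\[
J=\{j:\la_j\le\la\},\qquad d_j=\la^2-\la_j^2,\qquad W=V^+.
\]
The resulting space $F$ consists of smooth functions, so it lies in $Q$, and $\dim F\ge N^0(\la)-S(\la)$. For $v=\sum c_je_j\in F$, \eqref{2.4} gives
\[
q_V(v)\le\sum_{j\in J}\la_j^2|c_j|^2+\sum_{j\in J}(\la^2-\la_j^2)|c_j|^2=\la^2\|v\|_2^2.
\]
Therefore $N_V(\la)\ge N^0(\la)-S(\la)$.

\subsection*{Handling the frequencies above $\la$}

This time apply Lemma~\ref{trace} with
\[
J=\{j:\la<\la_j\le2\la\},\qquad d_j=\la_j^2-\la^2,\qquad W=2V^-.
\]
We obtain a space $F$ with $\dim F\ge N^0(2\la)-N^0(\la)-S(\la)$. Let $E$ be the space of all $w\in H^1(M)$ that are orthogonal to every $e_j$ with $\la_j\le2\la$. The codimension of $F\oplus E$ in $H^1(M)$ is
\begin{equation}\label{3.2}
N^0(2\la)-\dim F\le N^0(\la)+S(\la).
\end{equation}

Suppose that $u=v+w\in Q$, with $v\in F$ and $w\in E$. Then $\langle v,w\rangle=\langle\nabla v,\nabla w\rangle=0$. Dropping $V^+$ and using $|u|^2\le2|v|^2+2|w|^2$, we get
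\begin{align*}
q_V(u)-\la^2\|u\|_2^2\ge{}&\Bigl(\|\nabla v\|_2^2-\la^2\|v\|_2^2-2\int_MV^-|v|^2\,dx\Bigr)\\
&+\Bigl(\|\nabla w\|_2^2-\la^2\|w\|_2^2-2\int_MV^-|w|^2\,dx\Bigr).
\end{align*}
By \eqref{2.4}, the first bracket is positive unless $v=0$. By \eqref{1.4} and the inequality $\|\nabla w\|_2^2\ge4\la^2\|w\|_2^2$, the second is at least
\[
\tfrac12\|\nabla w\|_2^2-(\la^2+2B)\|w\|_2^2\ge(\la^2-2B)\|w\|_2^2,
\]
which is positive unless $w=0$. Thus a subspace of $Q$ on which \eqref{3.1} holds meets $F\oplus E$ only at zero, and its dimension cannot exceed the codimension \eqref{3.2}. Therefore $N_V(\la)\le N^0(\la)+S(\la)$, and Proposition~\ref{abstract} is proved. \qed

\section{Sharper remainder estimates for tori}

On $M={\mathbb R}^n/{\mathbb Z}^n$ the function $N^0(\la)$ counts the lattice points in the ball of radius $\la/2\pi$. We recall two classical bounds for the error $R(\la)=N^0(\la)-c_M\la^n$ (see the survey \cite{IKKN}). The first, for which we refer to Hlawka~\cite{Hl}, is
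\begin{equation}\label{4.1}
R(\la)=O(\la^{n-2+2/(n+1)}),\qquad n\ge2.
\end{equation}
The second, a weak form of results of Landau and Walfisz (see \cite{Wa}), is
\begin{equation}\label{4.2}
R(\la)=O(\la^{n-2}\log\la),\qquad n\ge4.
\end{equation}
Theorem~\ref{torus} follows at once from these and the next proposition.

\begin{proposition}\label{torusprop}
Let $M={\mathbb R}^n/{\mathbb Z}^n$, let $V\in L^1(M)$ satisfy \eqref{1.4}, and put $R^*(\la)=\sup_{0\le\mu\le2\la}|R(\mu)|$. Then
\begin{equation}\label{4.3}
|N_V(\la)-N^0(\la)|\lesssim R^*(\la)+\la^{n-2}\log\la.
\end{equation}
\end{proposition}

\begin{proof}
Take the $e_j$ to be the exponentials $e^{2\pi im\cdot x}$, $m\in{\mathbb Z}^n$. Then all the numerators in \eqref{2.1} equal $2\|V\|_1$. The derivative of $s^{n/2}$ is $O(\la^{n-2})$ on $[0,4\la^2]$, so for $t\ge1$
\[
\#\bigl\{j:\la_j\le2\la,\ |\la_j^2-\la^2|<t\bigr\}\lesssim t\la^{n-2}+R^*(\la).
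\]
Split $S(\la)$ into the terms with $|\la_j^2-\la^2|<1$, each of which is at most $1$, and those with $2^{k-1}\le|\la_j^2-\la^2|<2^k$, $k\ge1$, each of which is at most $4\|V\|_12^{-k}$. Since $|\la_j^2-\la^2|\le3\la^2$ throughout the sum, we obtain
\[
S(\la)\lesssim\sum_{1\le2^k\le6\la^2}2^{-k}\bigl(2^k\la^{n-2}+R^*(\la)\bigr)\lesssim\la^{n-2}\log\la+R^*(\la).
\]
Now apply Proposition~\ref{abstract}.
\end{proof}

\end{document}
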